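\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ka}{\kappa}
\newcommand{\rE}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Clique}{{\rm Clique}}

\begin{document}

\title{Convex bounds for random minimal spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Eriksson and Sj\"ostrand computed the mean length of the minimal
spanning $k$-forest when the edge lengths are exponential with arbitrary
rates. We extend their theorem from the mean to all convex functions. The
length lies in the convex order between two explicit laws built from the terms
of their formulas, and both bounds are attained.

We also determine the centred length in the convex order up to an absolute
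constant factor, for all $n$, all $k$ and all rates.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Frieze \cite{F} proved that the expected length of the random minimal spanning
tree of $K_n$ tends to $\zeta(3)$. Eriksson, Eriksson and Sj\"ostrand
\cite{EES} found a finite formula for this expectation, valid for forests and
for arbitrary rates. We will show that their formula controls the whole
distribution, including its variance, its higher moments and both tails.

We use the notation of \cite{EES}. Each edge $e$ in the edge set $\cE_n$ of
$K_n$ appears at an independent exponential time with rate $a_e\ge0$, and this
time is its length. Let $G(t)$ be the set of edges present at time $t$, let
$T_n(k)$ be the time when the number of components reaches $k$, and let
$L_n(k)$ be the length of the minimal spanning forest with $k$ components.
We fix $1\le k<n$, put $r=n-k$, and assume that the edges of positive rate
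contain such a forest.

Write $[A]$ for the total rate of an edge set $A$. A partition of the vertices
into $j$ parts is identified with the set $B$ of edges inside the parts, and
$\Clique_j$ is the family of these sets. Unless otherwise stated, a sum,
product or minimum over $B$ runs over all $B\in\Clique_j$ with $k<j\le n$.
The main theorem of \cite{EES} states that
\begin{equation}\label{eq:EES}
\rE\,T_n(k)=\sum_B\frac{\tau(j,k)}{[\cE_n-B]},\qquad
\rE\,L_n(k)=\sum_B\frac{\lambda(j,k)}{[\cE_n-B]},
\end{equation}
where $\tau(j,k)=\sum_{i>k}s(j,i)$, $\lambda(j,k)=\sum_{i>k}(i-k)s(j,i)$, and
$s(j,i)$ is the signed Stirling number of the first kind.

For integrable random variables we write $U\preceq V$ if
$\rE\varphi(U)\le\rE\varphi(V)$ for every convex function $\varphi$. This is
the {\em convex order} \cite{SS}. Throughout, $\xi,\xi_1,\xi_2,\dots$ are
independent exponential variables with mean $1$. We need the numbers
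$$
m_i=\rE\,T_n(n-i)\quad(1\le i\le r),\qquad
\mu(A)=\sum_{B\supseteq A}\frac{\lambda(j,k)}{[\cE_n-B]}.
$$
The $m_i$ are given by the first sum in (\ref{eq:EES}), and $\mu(A)$ is a part
of the second. Call a sequence $0\le b_1\le\dots\le b_r$ {\em admissible} if
its sum is $\mu(\emptyset)$ and $b_1+\dots+b_i\le\mu(A)$ whenever $A$ consists
of edges of positive rate and has $k+i$ components.

\begin{theo}\label{th:main}
For all $n$, $k$ and all rates, there is a random variable $X\ge0$ with
$$
\rE\,e^{-\theta X}=\prod_B\Bigl(1+\frac{\theta}{[\cE_n-B]}\Bigr)^{-\lambda(j,k)}
\qquad(\theta\ge0),
$$
and every admissible sequence satisfies
$$
X\ \preceq\ L_n(k)\ \preceq\ b_1\xi_1+\dots+b_r\xi_r.
$$
The sequence $m_1,\dots,m_r$ is always admissible.
\end{theo}

\noindent
The choice $\varphi(x)=\pm x$ gives back the formula for $\rE\,L_n(k)$. If the
edges of positive rate form a $k$-forest, then the numbers $1/a_e$ are
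admissible and all three laws coincide.

For a small example, take $K_3$ with rates $1$ and $k=1$. Then $X$ has Laplace
transform $(1+\theta/3)/(1+\theta/2)^3$, mean $7/6$ and variance $23/36$.
The sequence $1/2,2/3$ is admissible and gives the exact law of $L_3(1)$,
whose variance is $25/36$.

Both bounds can be stated with the same coefficients. Let $D_1,D_2,\dots$ be
independent Dickman variables. That is, each $D_i$ is the sum of the points of
a Poisson process with intensity $dt/t$ on $(0,1)$. It has mean $1$ and
variance $1/2$.

\begin{coro}\label{co:var}
For all $n$, $k$ and all rates,
$$
m_1D_1+\dots+m_rD_r\ \preceq\ L_n(k)\ \preceq\ m_1\xi_1+\dots+m_r\xi_r.
$$
Moreover,
$$
Z\le\Var L_n(k)\le 2Z,\qquad\text{where}\quad
Z=\sum_B\frac{\lambda(j,k)}{[\cE_n-B]^2},
$$
and the constants $1$ and $2$ are best possible.
\end{coro}

\noindent
With equal rates, the upper bound leads to a familiar distribution.

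\begin{coro}\label{co:unit}
If all rates are $1$, then $L_n(k)$ lies below the gamma variable with the
same mean and scale $(n-k)/\binom n2$ in the convex order. No smaller scale
has this property. In particular,
$$
nL_n(1)\preceq\chi^2_\nu,\qquad \nu=n\,\rE\,L_n(1).
$$
\end{coro}

\noindent
By Chernoff's bound, $(se^{1-s})^{\nu/2}$ therefore bounds
$\Prob(L_n(1)\ge s\,\rE\,L_n(1))$ for $s\ge1$ and
$\Prob(L_n(1)\le s\,\rE\,L_n(1))$ for $0<s\le1$, for every $n\ge2$.

Earlier work on the distribution is of several kinds. Kulkarni \cite{K}
described the law for arbitrary rates by a Markov chain, and our proofs start
from his first-step decomposition. Steele \cite{St} expressed the mean through
the Tutte polynomial. Li and Zhang \cite{LZ} extended this to nonidentical
distributions, and Kordecki and {\L}yczkowska-Han\'ckowiak \cite{KL} treated
the mean and variance for matroids with uniform weights. For identically
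distributed lengths there are central limit theorems on $K_n$ \cite{J} and on
lattices \cite{CS}, and tail estimates on $K_n$ \cite{Fl}.

Closest to our results are two inequalities that hold for all rates. One is
Aldous's variance bound for hitting times of monotone Markov chains \cite{A}.
The other is the classical fact that a lifetime which is ``new better than
used'' lies below the exponential variable with the same mean in the convex
order \cite{BP}. It gives $L_n(k)\preceq(m_1+\dots+m_r)\xi$, which implies no
concentration. Theorem~\ref{th:main} replaces this single $\xi$ by $r$
independent ones.

\subsection{Matching bounds}
The bounds of Corollary~\ref{co:var} have comparable variances, but they can
be far apart in the upper tail. On a path with rates $1$, for instance, the
tail of $L_n(1)$ decays at exponential rate $1$, while $m_r$ is about
$\log n$. One further parameter closes the gap, namely
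$$
\gamma=\min_B\frac{[\cE_n-B]}{j-k}.
$$
For $k=1$ this is known as the strength of the weighted graph.

\begin{theo}\label{th:match}
There is an absolute constant $C$ such that, for all $n$, $k$ and all rates,
$$
\frac WC\ \preceq\ L_n(k)-\rE\,L_n(k)\ \preceq\ CW,\qquad\text{where}\quad
W=\sum_{i=1}^r\min\Bigl(m_i,\frac1\gamma\Bigr)(\xi_i-1).
$$
In particular, up to absolute constant factors,
$$
\bigl(\rE\,|L_n(k)-\rE\,L_n(k)|^p\bigr)^{1/p}\asymp\sqrt{pZ}+\frac p\gamma
\qquad\text{for all }p\ge2.
$$
For $k=1$ we also have $L_n(1)-\rE\,L_n(1)\preceq C(X-\rE X)$.
\end{theo}

\noindent
For spanning trees, the left inequality of Theorem~\ref{th:main} can thus be
reversed at the cost of a constant factor.

\subsection{Other distributions}
A nonnegative random variable has {\em increasing failure rate} if its
survival function is log-concave. Exponential variables have this property,
and so do uniform variables on $[0,1]$.

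\begin{theo}\label{th:ifr}
Let the edges of a connected graph on $n$ vertices have independent lengths,
each with increasing failure rate. Then, with $\xi$ independent of the lengths,
$$
L_n(k)\preceq L_n(k+1)+\xi\,\rE\,T_n(k).
$$
Consequently $L_n(k)\preceq m_1\xi_1+\dots+m_r\xi_r$, where
$m_i=\rE\,T_n(n-i)$.
\end{theo}

\section{Convex bounds for $k$-forests}\label{sec:main}\noindent
In this section we prove Theorem~\ref{th:main} and its corollaries. The proof
is an induction in which a set $A$ of edges is given for free. From now on,
edges called $e$ and edges in sets called $A$ have positive rate.

Let $\ka(A)$ be the number of components of $A$ on all $n$ vertices, and put
$c(A)=\max(\ka(A)-k,0)$. An edge $e$ is {\em useful} for $A$ if $c(A)>0$ and
$e$ joins two components of $A$. So $c(A)-c(A+e)$ is $1$ if $e$ is useful and
$0$ otherwise. An edge that is not useful for $A$ is not useful for any larger
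set. Define
$$
L_A=\int_0^\infty c(A\cup G(t))\,dt,\qquad \rho_A(t)=\rE\,c(A\cup G(t)),
$$
and let $T_{A,e}$ be the first time at which $e$ is not useful for
$A\cup G(t)$.

We abbreviate $L=L_n(k)$, $\mu=\mu(\emptyset)$, $\rho=\rho_\emptyset$ and
$x_i=T_n(n-i)$. Kruskal's algorithm selects edges of lengths $x_1,\dots,x_r$,
so
\begin{equation}\label{eq:kruskal}
L=L_\emptyset=x_1+\dots+x_r,\qquad \rho(t)=\sum_{i=1}^r\Prob(x_i>t).
\end{equation}
The next lemma collects the elementary facts. Part (a) is in essence the
computation of \cite{EES}, and part (d) is the decomposition of \cite{K}.

\begin{lemma}\label{lm:basic}\leavevmode
\begin{itemize}
\item[(a)] $\rho_A(t)=\sum_{B\supseteq A}\lambda(j,k)e^{-t[\cE_n-B]}$, and
hence $\rE L_A=\mu(A)$.
\item[(b)] $\rho_A(t)-\rho_{A+e}(t)=\Prob(T_{A,e}>t)$. The number
$q_{A,e}=\rE\,T_{A,e}$ equals $\mu(A)-\mu(A+e)$ and does not increase when
$A$ grows.
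\item[(c)] If $T=T_{A,e}$ or $T=x_i$, then
$\Prob(T>s+t)\le\Prob(T>s)\Prob(T>t)$ for $s,t\ge0$.
\item[(d)] Let $c=c(A)>0$ and let $\alpha$ be the total rate of the useful
edges. Then $L_A$ is distributed as $(c/\alpha)\xi+L_{A+e}$, where the useful
edge $e$ is chosen with probability $a_e/\alpha$, and $\xi$, $e$ and the
process $G$ are independent. In particular, $\sum_ea_eq_{A,e}=c$.
\end{itemize}
\end{lemma}
\begin{proof}
Count the vertex colourings with $y$ colours that are constant on the
components of $A$, according to their colour classes. This gives
$$
y^{\ka(A)}=\sum_{j=1}^n\ \sum_{A\subseteq B\in\Clique_j}\ \sum_i s(j,i)y^i.
$$
The linear map $y^i\mapsto\max(i-k,0)$ turns this polynomial identity into
$c(A)=\sum_{B\supseteq A}\lambda(j,k)$. Replacing $A$ by $A\cup G(t)$ and
taking expectations proves (a). Part (b) follows from the definitions.

For (c), condition on the process up to time $s$. The missing edges have fresh
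exponential waiting times, and the edges already present can only shorten the
remaining wait. For (d), wait for the first useful edge. This takes time
$\xi/\alpha$, independently of which edge it is. The components of
$A\cup G(t)$ do not change before then, and afterwards the process starts
afresh. Taking expectations gives the last identity.
\end{proof}

By a {\em test function} we mean a convex $C^2$ function with bounded first
and second derivatives. Test functions suffice to verify $\preceq$, since they
include $\pm x$ and approximate each $(x-y)_+$ uniformly. For $b\ge0$ put
$S_b\varphi(y)=\rE\varphi(y+b\xi)$. The operators $S_b$ preserve test
functions and commute with each other and with the derivative $\partial$.
Integration by parts shows that
\begin{equation}\label{eq:inverse}
(1-b\,\partial)S_b\varphi=\varphi.
\end{equation}
This allows us to examine one edge at a time.

\begin{lemma}\label{lm:step}
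Let $c(A)>0$ and let $V$ be integrable. Suppose that
\begin{equation}\label{eq:step}
\rE\psi(L_{A+e})\le\rE\psi(V)-q_{A,e}\,\rE\psi'(V)
\end{equation}
for every useful $e$ and every test function $\psi$. Then $L_A\preceq V$.
If instead the reverse of (\ref{eq:step}) always holds, then $V\preceq L_A$.
\end{lemma}
\begin{proof}
Given a test function $\varphi$, take $\psi=S_{c/\alpha}\varphi$. By
Lemma~\ref{lm:basic}(d) and (\ref{eq:inverse}),
$$
\rE\varphi(L_A)=\sum_{e\text{ useful}}\frac{a_e}\alpha\,\rE\psi(L_{A+e})
\le\rE\psi(V)-\frac c\alpha\,\rE\psi'(V)=\rE\varphi(V).
$$
The reverse case is identical.
\end{proof}

\subsection{The upper bound}
Let $c=c(A)\ge1$. Consider $0\le b_1\le\dots\le b_c$ with partial sums
$\sigma_j=b_1+\dots+b_j$. Say that it is admissible for $A$ if
$\sigma_c=\mu(A)$ and $\sigma_j\le\mu(A')$ for all $A'\supseteq A$ with
$c(A')=j$. We show by induction on $c$ that then
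$$
L_A\preceq Y:=b_1\xi_1+\dots+b_c\xi_c.
$$
For $c=1$ both sides are exponential with the same mean. So let $c\ge2$, fix a
useful edge $e$, and put $q=q_{A,e}$.

First we claim that
\begin{equation}\label{eq:exchange}
\mu(A')\ge\sigma_{j+1}-q\qquad
\text{if $A'\supseteq A+e$ has $k+j$ components, $j\ge0$.}
\end{equation}
Indeed, contract the components of $A$ and choose a spanning forest $F$ of the
contracted $A'$ that contains $e$. Then $A''=A\cup(F-e)$ has $k+j+1$
components, and $A''+e$ has the same components as $A'$. By
Lemma~\ref{lm:basic}(b), we get
$\mu(A')=\mu(A'')-q_{A'',e}\ge\sigma_{j+1}-q$.

The case $j=0$ of (\ref{eq:exchange}) gives $q\ge b_1$, and
$\sigma_{c-1}\le\mu(A+e)=\sigma_c-q$ gives $q\le b_c$. Choose $1\le i<c$ with
$b_i\le q\le b_{i+1}$, and replace the two terms $b_i,b_{i+1}$ by the single
term
$$
p=b_i+b_{i+1}-q\in[b_i,b_{i+1}].
$$
The new sequence is nondecreasing and has sum $\mu(A+e)$. Its $j$th partial
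sum is $\sigma_j$ for $j<i$ and $\sigma_{j+1}-q$ for $j\ge i$. By
(\ref{eq:exchange}) it is admissible for $A+e$. The induction hypothesis now
gives $L_{A+e}\preceq R+p\xi$, where $R=\sum_{l\ne i,i+1}b_l\xi_l$.

Let $\psi$ be a test function, and let $\chi$ be the result of applying
$S_{b_i}S_{b_{i+1}}S_p$ to the function $y\mapsto\rE\psi(y+R)$. By
(\ref{eq:inverse}),
\begin{align*}
\rE\psi(R+p\xi)&=(1-b_i\partial)(1-b_{i+1}\partial)\chi(0),\\
\rE\psi(Y)-q\,\rE\psi'(Y)&=(1-q\,\partial)(1-p\,\partial)\chi(0).
\end{align*}
The second line exceeds the first by $(q-b_i)(b_{i+1}-q)\chi''(0)\ge0$. So
(\ref{eq:step}) holds with $V=Y$, and Lemma~\ref{lm:step} completes the
induction.

Finally, if $A$ has $k+i$ components, then adding $A$ to a graph lowers its
number of components by at most $r-i$. Hence $L_A\ge L_n(n-i)=x_1+\dots+x_i$.
Taking expectations shows that $m_1,\dots,m_r$ is admissible.

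\subsection{The lower bound}
For a bounded integrable function $f\ge0$, let $J(f)$ be the sum of the points
of a Poisson process on $(0,\infty)$ with intensity $f(t)\,dt/t$. Then
$\rE J(f)=\int f$, and
$$
\rE\,e^{-\theta J(f)}
=\exp\Bigl(-\int_0^\infty(1-e^{-\theta t})f(t)\frac{dt}t\Bigr).
$$
Thus $J(f+g)$ is the independent sum of $J(f)$ and $J(g)$. For $f(t)=e^{-at}$
the integral equals $\log(1+\theta/a)$. By Lemma~\ref{lm:basic}(a), the
variable $X=J(\rho)$ therefore has the Laplace transform stated in
Theorem~\ref{th:main}.

\begin{lemma}\label{lm:ageing}
Let $T=T_{A,e}$ have mean $q>0$, and let $J=J(f)$ with $f(t)=\Prob(T>t)$.
Then every test function satisfies
$\psi(0)\ge\rE\psi(J)-q\,\rE\psi'(J)$.
\end{lemma}
\begin{proof}
Integrating Lemma~\ref{lm:basic}(c) over $t$ gives
$\int_s^\infty f\le qf(s)$. So the law with density $f/q$ is stochastically
smaller than $T$. Since $\psi'$ is nondecreasing,
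\begin{equation}\label{eq:nbue}
\rE\psi(T)-\psi(0)=\int_0^\infty\psi'f\le q\,\rE\psi'(T).
\end{equation}
We must transfer this inequality from $T$ to $J$. Take them independent.
Mecke's formula for Poisson processes gives, for bounded $g$,
$$
\rE\,[Jg(J)]=\int_0^\infty f(t)\,\rE g(J+t)\,dt=\rE\int_0^Tg(J+t)\,dt.
$$
Put $h(v)=qv\,\rE\psi'(vJ)-\rE\psi(vJ)$. For $v>0$, two applications of this
formula yield
\begin{align*}
h'(v)&=q\,\rE\psi'(vJ)+qv\,\rE[J\psi''(vJ)]-\rE[J\psi'(vJ)]\\
&=q\,\rE\psi'(v(J+T))-\frac1v\,\rE\bigl[\psi(v(J+T))-\psi(vJ)\bigr].
\end{align*}
This is nonnegative by (\ref{eq:nbue}) for the test function
$y\mapsto\rE\psi(v(J+y))$. Hence $h(1)\ge h(0)=-\psi(0)$.
\end{proof}

We now prove $J(\rho_A)\preceq L_A$ by induction on $c(A)$. Both sides vanish
if $c(A)=0$. Otherwise let $e$ be useful. By Lemma~\ref{lm:basic}(b),
$J(\rho_A)$ is the independent sum of $J(\rho_{A+e})$ and the variable $J$ of
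Lemma~\ref{lm:ageing}. The induction hypothesis and that lemma, applied to
$y\mapsto\rE\psi(y+J(\rho_{A+e}))$, give
$$
\rE\psi(L_{A+e})\ge\rE\psi(J(\rho_{A+e}))
\ge\rE\psi(J(\rho_A))-q_{A,e}\,\rE\psi'(J(\rho_A)).
$$
Lemma~\ref{lm:step} completes the induction, and Theorem~\ref{th:main} is
proved.

\subsection{Special cases}
By (\ref{eq:kruskal}), $X$ is the independent sum of the $J(f_i)$, where
$f_i(t)=\Prob(x_i>t)$. We can obtain $J(f_i)$ by multiplying each Poisson
point of $D_i$ by an independent copy of $x_i$ and summing. Jensen's
inequality, conditional on the points, gives
\begin{equation}\label{eq:dickman}
m_1D_1+\dots+m_rD_r\preceq X.
\end{equation}
This proves the first statement of Corollary~\ref{co:var}. Next,
\begin{equation}\label{eq:Z}
\Var X=\int_0^\infty t\rho(t)\,dt=Z=\frac12\sum_i\rE x_i^2,
\end{equation}
so $Z\le\Var L\le\sum m_i^2\le2Z$. A $k$-forest attains the lower bound. For
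the upper bound, take all rates $1$, fix $r$ and let $n\to\infty$. The scaled
gaps $\binom n2(x_i-x_{i-1})$, with $x_0=0$, converge with all moments to
independent copies of $\xi$. Hence
$$
\frac{\Var L}{Z}\to\frac{2\sum_{i\le r}i^2}{\sum_{i\le r}i(i+1)}
=\frac{2r+1}{r+2},
$$
which approaches $2$ as $r$ grows.

For Corollary~\ref{co:unit}, symmetry and Lemma~\ref{lm:basic}(d) show that
every $q_{\emptyset,e}$ equals $q=r/\binom n2$. If $A$ has $k+j$ components,
add the edges of a spanning forest of $A$ one at a time.
Lemma~\ref{lm:basic}(b) gives $\mu(A)\ge\mu-(r-j)q$, and in particular
$\mu\le rq$. So the sequence with partial sums $(\mu-(r-j)q)_+$ is admissible,
and its terms lie in $[0,q]$.

Let $\Gamma$ be a standard gamma process. For $0\le s\le1$ we have
$\rE(\Gamma_s\mid\Gamma_1)=s\Gamma_1$, so $s\xi\preceq\Gamma_s$. The convex
order is preserved by independent sums, and thus $L\preceq q\Gamma_{\mu/q}$.
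The scale is optimal because $L\ge rx_1$, and $rx_1$ is exponential with
mean $q$.

\section{Matching bounds for all rates}\label{sec:match}\noindent
Here we prove Theorem~\ref{th:match}. We first compare moment generating
functions and then pass to all convex functions. Rescale time so that
$\gamma=1$.

\begin{lemma}\label{lm:gamma}
The function $e^t\rho_A(t)$ is nonincreasing for every $A$. Moreover,
$m_r\ge1$ and $\xi-1\preceq L-\mu$.
\end{lemma}
\begin{proof}
The quantity $c(A\cup G(t))$ drops by one at the total rate of the useful
edges. By the definition of $\gamma$, this rate is at least $c(A\cup G(t))$.
Therefore
\begin{equation}\label{eq:decay}
-\rho_A'(t)=\sum_ea_e\Prob(T_{A,e}>t)\ge\rho_A(t).
\end{equation}

Let $B\in\Clique_j$ attain $\gamma$ and put $d=j-k=[\cE_n-B]$. Every spanning
$k$-forest has at least $d$ edges outside $B$. The wait for each new such edge
has mean at least $1/d$, so $m_r\ge1$.

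For $y\ge0$, all edges outside $B$ are longer than $y/d$ with probability
$e^{-y}$. Conditioning on this event adds $y/d$ to their lengths, and so adds
at least $y$ to $L$. Thus $\Prob(L>x+y)\ge e^{-y}\Prob(L>x)$. It follows that
$N(x)=-\log\Prob(L>x)$ and $g(x)=x-N(x)$ are both continuous and
nondecreasing. Also $N(L)$ is distributed as $\xi$. For a test function
$\varphi$, convexity gives
$$
\rE\varphi(L-\mu)\ge\rE\varphi(N(L)-1)
+\rE\bigl[\varphi'(N(L)-1)\,(g(L)-\rE g(L))\bigr].
$$
The last term is the covariance of two nondecreasing functions of $L$, so it
is nonnegative.
\end{proof}

\noindent
In particular $\rE\,e^{zL}=\infty$ for $z\ge1$. The next bound covers all
remaining positive $z$.

\begin{lemma}\label{lm:mgf}
For $0<z<1$ and $u=z(1+z)/(1-z)$, we have
$\log\rE\,e^{z(L-\mu)}\le u^2Z$.
\end{lemma}
\begin{proof}
Put $v=z+u$, $g(t)=vt-\log(1+ut)$ and $H_A=\int_0^\infty g'\rho_A$. Since
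$g'(t)\le z+u^2t$, we have $H_\emptyset\le z\mu+u^2Z$. So it is enough to
prove $\rE\,e^{zL_A}\le e^{H_A}$, which we do by induction on $c=c(A)$. The
case $c=0$ is trivial. For $c>0$ we have $\alpha\ge c$, and
Lemma~\ref{lm:basic} gives
$$
\rE\,e^{zL_A}=\frac1{\alpha-zc}\sum_{e\text{ useful}}a_e\,\rE\,e^{zL_{A+e}},
\qquad H_A-H_{A+e}=\rE\,g(T_{A,e}).
$$
By Jensen's inequality, it therefore suffices to show that
$\sum_ea_e\,\rE\,h(T_{A,e})\ge zc$, where $h=1-e^{-g}$. We have $h(0)=0$ and
$h'(0)=z$, so (\ref{eq:decay}) and integration by parts give
$$
\sum_ea_e\,\rE\,h(T_{A,e})=-\int_0^\infty h'\rho_A'
=zc+\int_0^\infty h''\rho_A.
$$
Now $h''(t)=ve^{-vt}(u-z-uvt)$ changes sign once, from positive to negative.
Our choice of $u$ satisfies $(u-z)(1+v)=uv$, which says that
$\int_0^\infty h''(t)e^{-t}\,dt=0$. Since $e^t\rho_A(t)$ is nonincreasing, we
conclude that $\int h''\rho_A\ge0$.
\end{proof}

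The passage to convex functions rests on the familiar principle that
Chernoff's bound is sharp up to constants for log-concave laws.

\begin{lemma}\label{lm:transfer}
Let $U$ have mean zero, variance $\sigma^2$, a log-concave density, and
$\rE U^4\le9\sigma^4$. If $\rE\,e^{zV}\le\rE\,e^{zU}$ for all real $z$, then
$V\preceq26U$.
\end{lemma}
\begin{proof}
Expanding at $z=0$ gives $\rE V=0$ and $\rE V^2\le\sigma^2$. The hypotheses
also hold for $(-U,-V)$, so it suffices to prove
$$
\rE(V-26y)_+\le26\,\rE(U-y)_+\qquad(y>0).
$$
The function $N(x)=-\log\Prob(U>x)$ is convex, so $N(0)\le\rE N(U)=1$. Put
$M=N(2y)$, and note that $\rE(U-y)_+\ge ye^{-M}$.

Suppose that $M\le2$. H\"older's inequality gives $\rE|U|\ge\sigma/3$, and
hence $\rE(U-y)_+\ge\sigma/6-y$. Combining the two lower bounds, we get
$$
26\,\rE(U-y)_+\ge\frac{26\,\sigma}{6(1+e^2)}\ge\frac\sigma2\ge\rE V_+.
$$
Suppose that $2<M<\infty$, and put $z=M/(8y)$. To the right of $2y$, the slope
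of $N$ is at least $(M-1)/(2y)\ge2z$. Hence $\rE\,e^{zU}\le2e^{2zy}$. Using
$x_+\le e^{zx}/z$, we obtain
$$
\rE(V-26y)_+\le\frac2z\,e^{-24zy}\le8ye^{-M}\le8\,\rE(U-y)_+.
$$
Finally, if $M=\infty$, then $U\le2y$. Letting $z\to\infty$ shows that
$V\le2y$ as well.
\end{proof}

\noindent
The lemma applies to centred linear combinations of independent exponential
and Dickman variables. Indeed, the Dickman density is log-concave \cite{H,Y},
log-concavity is preserved by convolution, and the fourth cumulant of each
summand is at most six times its squared variance.

\subsection{The upper comparison}
Write $w_i=\min(m_i,1)$, so that $w_r=1$. Let $\Phi(s)=s-\log(1+s)$, with
$\Phi(s)=\infty$ for $s\le-1$. Then
$$
\log\rE\,e^{zW}=\sum_i\Phi(-zw_i).
$$
Fix $\theta>0$ and put $f(t)=\Phi(\theta t)$. Both $f'(t)/t$ and $e^t\rho(t)$
are nonincreasing, so $f'\rho$ is $te^{-t}$ times a nonincreasing function.
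Since $\int_0^1te^{-t}\,dt>1/4$,
$$
\sum_i\rE f(x_i)=\int_0^\infty f'\rho\le4\int_0^1f'\rho
=4\sum_i\rE f(\min(x_i,1)).
$$
Integrating Lemma~\ref{lm:basic}(c) over $s$ and $t$ gives
$\rE x_i^2\le2m_i^2$. The function $f(\sqrt s)$ is increasing and concave and
vanishes at $0$, so $\rE f(x_i)\le2f(m_i)$. Hence
$\rE f(\min(x_i,1))\le2f(w_i)$, and
\begin{equation}\label{eq:cap}
\sum_i\Phi(\theta m_i)\le\sum_i\rE\,\Phi(\theta x_i)
\le8\sum_i\Phi(\theta w_i)\le\sum_i\Phi(8\theta w_i).
\end{equation}
Letting $\theta\to0$ in the middle inequality and using (\ref{eq:Z}), we find
\begin{equation}\label{eq:w}
Z/4\le\sum_iw_i^2\le2Z.
\end{equation}

We claim that $\rE\,e^{z(L-\mu)}\le\rE\,e^{8zW}$ for all $z$. For $z<0$ this
follows from Theorem~\ref{th:main} and (\ref{eq:cap}). For $z\ge1/8$ the right
side is infinite. For $0<z<1/8$, Lemma~\ref{lm:mgf} gives
$$
\log\rE\,e^{z(L-\mu)}\le\Bigl(\frac{9z}7\Bigr)^2Z
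\le32z^2\sum_iw_i^2\le\sum_i\Phi(-8zw_i).
$$
Lemma~\ref{lm:transfer} now yields $L-\mu\preceq208W$.

\subsection{The lower comparison}
Let $U=U_0+(\xi-1)$, where $U_0=\sum_im_i(D_i-1)$ is independent of $\xi$.
Both summands lie below $L-\mu$ in the convex order, by
Corollary~\ref{co:var} and Lemma~\ref{lm:gamma}. By convexity so does their
average, that is, $U/2\preceq L-\mu$.

We have
$$
\Psi(z):=\log\rE\,e^{z(D_1-1)}=\int_0^1(e^{zt}-1-zt)\frac{dt}t.
$$
The inequality $e^{-v}-1+v\ge v^2/(2+v)$ for $v\ge0$ shows that
$\Psi(-2s)\ge\Phi(s)$ for $s\ge0$. For $0\le s\le1/2$ we have
$\Psi(2s)\ge s^2\ge\Phi(-s)$. Since $w_i\le m_i$, these bounds give
$\rE\,e^{zW}\le\rE\,e^{2zU}$ for $z<1/2$. For $z\ge1/2$ the right side is
infinite. By Lemma~\ref{lm:transfer},
$$
W\preceq52U\preceq104(L-\mu).
$$
This proves the first statement of Theorem~\ref{th:match}, since $sV\preceq V$
whenever $\rE V=0$ and $0\le s\le1$.

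For $p\ge2$, the $L^p$ norm of $\sum w_i\eta_i$, with independent standard
two-sided exponential variables $\eta_i$, is within absolute constant factors
of $(p\sum w_i^2)^{1/2}+p\max w_i$. This is a theorem of Gluskin and Kwapie\'n
\cite{GK}. By symmetrization the same holds for $W$, and (\ref{eq:w}) gives
the moment estimate.

Finally let $k=1$, and let $B\in\Clique_j$ attain $\gamma$. The edges leaving
some clique of $B$ have total rate at most $2(j-1)/j<2$, so
$\rho(t)\ge e^{-2t}$. Thus $X=J(\rho)$ has an independent summand $\xi/2$, and
$(\xi-1)/2\preceq X-\mu$. Together with (\ref{eq:dickman}), this gives
$$
\frac U3=\frac13\,U_0+\frac23\cdot\frac{\xi-1}2\preceq X-\mu.
$$
Therefore $L-\mu\preceq208W\preceq208\cdot156\,(X-\mu)$, which completes the
proof of Theorem~\ref{th:match}.

\section{Lengths with increasing failure rate}\noindent
To prove Theorem~\ref{th:ifr}, write $T=T_n(k)$, so that $L_n(k+1)=L-T$.
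As in \cite{A}, we use the martingale of conditional expectations of $T$.

Minus the logarithm of each survival function is convex. Except possibly at
one point, it is an increasing limit of unbounded, convex, piecewise linear
functions that vanish on $(-\infty,0]$ and have finitely many pieces. Under
the quantile coupling, the corresponding lengths converge in $L^1$. So we may
assume that each edge appears with a rate $a_e(t)$ that is a nondecreasing
step function, positive for large $t$.

Let $\cF_t$ be the history up to time $t$. Let $m(A,t)$ be the expected
remaining wait for $k$ components when the process starts from $A$ at time
$t$. It is nonincreasing in $A$, and also in $t$ because the rates increase.
So $d_e=m(A,t)-m(A+e,t)$ is nonnegative. If $c(A)>0$, the backward equation
gives, for almost all $t$,
\begin{equation}\label{eq:backward}
\sum_{e\notin A}a_e(t)\,d_e=1+\partial_tm(A,t)\le1.
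\end{equation}

Let $\psi$ be a test function. The martingales $\rE(T\mid\cF_t)$ and
$\rE(\psi'(L)\mid\cF_t)$ are square integrable, have paths of finite
variation, and are constant after time $T$. Hence the covariance of $T$ and
$\psi'(L)$ is the expected sum of the products of their jumps.

Suppose that $e$ appears at time $t\le T$. The first martingale drops by
$d_e$. Lowering the length of a missing edge to $t$ decreases $c(G(s))$ by at
most one for $t\le s<T$, so it decreases $L$ by at most $T-t$. The second
martingale therefore drops by at most
$\rE(\psi'(L)-\psi'(L-T+t)\mid\cF_{t-})$. By (\ref{eq:backward}),
\begin{align*}
\rE[T\psi'(L)]-\rE T\cdot\rE\psi'(L)
&\le\rE\int_0^T\bigl(\psi'(L)-\psi'(L-T+t)\bigr)\,dt\\
&=\rE[T\psi'(L)]-\rE\psi(L)+\rE\psi(L-T).
\end{align*}
Thus $\rE\psi(L)-\rE T\cdot\rE\psi'(L)\le\rE\psi(L-T)$. For
$\psi=S_{\rE T}\varphi$, equation (\ref{eq:inverse}) turns this into
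$\rE\varphi(L)\le\rE\varphi(L-T+\xi\,\rE T)$. This is the first statement of
the theorem. The second follows by iteration, since $L_n(n)=0$.

\section{Conclusion}\noindent
The terms of the sums (\ref{eq:EES}) give sharp convex bounds on the length of
the minimal $k$-forest, and they determine its centred law in the convex order
up to a constant factor. The constant that we obtain in
Theorem~\ref{th:match} is large, and we do not know the best one.

Apart from the Stirling expansion and the statements about equal rates and
$k=1$, we have used only that $c$ is the corank function of a matroid. The
same convex bounds therefore hold for the minimal basis of any finite matroid,
with $X=J(\rho)$, with $\mu(A)=\rE L_A$, and with proper flats in place of the
sets $B$.

Does the upper bound also hold for the minimal $k$-assignment, with the
increments of the expected optimal cost as coefficients? We have not been able
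to decide this. Our proofs depend on the fact that an edge never gains value
when other edges are added. In an assignment problem, a new edge can make a
previously useless edge valuable.

\end{document}
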